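# Brownian minors and interlacing particles beyond space-like paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrari and Frings proved that the eigenvalues of the leading minors of Hermitian Brownian motion, and of the complex Wishart process, are determinantal along space-like paths. For both models we determine exactly which finite families of principal minors and times are determinantal, and we give the kernel. For Hermitian Brownian motion we also compute all space-time correlation functions, with no ordering assumption. Finally, we show that the Borodin–Ferrari particle system and Warren's process are determinantal only on space-like sets. The main tool is a converse to the Eynard–Mehta theorem.

## 1. Introduction

### 1.1 Setting

We consider two infinite random matrices.

* **Hermitian model.** $H(t)$ is Hermitian and centred Gaussian, with $\mathbb E H_{ab}(s)H_{cd}(t)=(s\wedge t)\delta_{ad}\delta_{bc}$. The matrix of [FF] is $H(t/2)$.
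* **Wishart model.** $H(t)=M(t)^*M(t)$. Here $M$ has $p$ rows of independent complex Brownian motions, with $\mathbb E|M_{ab}(t)|^2=t$.

A *site* is a pair $(A,t)$ with $t>0$ and $A\subset\mathbb N$ finite and nonempty. In the Wishart model we require $|A|\le p$. For sites $(A_i,t_i)$, let $H_i$ be the principal submatrix of $H(t_i)$ indexed by $A_i$, and let $X_i$ be its spectrum. Put
$$n_i=|A_i|,\qquad n_{ij}=|A_i\cap A_j|.$$

The *leading* site $(\{1,\dots,n\},t)$ is written $(n,t)$. A set of leading sites is *space-like* if it can be ordered with $t$ nondecreasing and $n$ nonincreasing. It is *time-like* if it can be ordered with both nondecreasing.

A family $X_1,\dots,X_r$ is *determinantal* if the point process $\bigsqcup_i X_i$ has correlation functions $\det[K(z_a,z_b)]$, almost everywhere, for some measurable complex kernel $K$. No symmetry or regularity of $K$ is assumed.

### 1.2 Previous results

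Ferrari and Frings [FF, Theorems 1.2 and 1.3] proved that space-like sets are determinantal in both models. Adler, Nordenstam and van Moerbeke [ANvM1] independently treated the Ornstein–Uhlenbeck version. The analogous theorem holds for the interlacing particle system of Borodin and Ferrari [BF]. It also holds for the diffusion limit of that system [GS], Warren's process [W], which has the same law as the Hermitian minors on space-like sets [FF, ANvM1].

Later work adds drifts [FF2], spatial inhomogeneity [A], or a fixed initial level [H]. Outside space-like paths, the spectra of two consecutive minors evolve as a Markov process, while those of three do not [ANvM2]. Sodin [S] constructed the two-parameter edge limit and showed that its law depends only on $\ell^1$ distances.

To my knowledge, neither the general correlation functions at finite size nor the exact extent of the determinantal structure was known, for the matrices or for the particle systems.

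### 1.3 Results

Join two sites if their index sets intersect. Different connected components of a family are independent. Hence a family is determinantal if and only if each component is.

Call a sequence of distinct sites a **valley** if $r=1$, or if $t_1\le\dots\le t_r$ and, for some $1\le q<r$,
$$A_1\supseteq\dots\supseteq A_q\supseteq A_1\cap A_r\subseteq A_{q+1}\subseteq\dots\subseteq A_r,\qquad A_1\cap A_r\ne\emptyset .$$

Let $P_k^{n,t}$ be the monic orthogonal polynomials for the weight $e^{-x^2/2t}$ on $I=\mathbb R$ (Hermitian), or $x^{p-n}e^{-x/t}$ on $I=(0,\infty)$ (Wishart). Let $\varphi^i_k$ be $P_k^{n_i,t_i}$ times the square root of the weight, divided by its norm in $L^2(I)$. With $\epsilon=1$ (Hermitian) or $\epsilon=2$ (Wishart), put
$$\theta_{ij}=\Big(\frac{t_i\wedge t_j}{t_i\vee t_j}\Big)^{\epsilon/2},\qquad 
\gamma_{ij}(l)=\theta_{ij}^{\,l}\,\frac{(n_{ij}+l)!}{\sqrt{(n_i+l)!\,(n_j+l)!}}\quad(l\ge -n_{ij}).$$

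**Theorem 1 (classification).** *In either model, the following are equivalent for a finite connected family of distinct sites.*

1. *The family is determinantal.*
2. *In some order, $X_1,\dots,X_r$ is a Markov chain.*
3. *In some order, the sites form a valley.*

*Along a valley, a correlation kernel is*
$$K(i,x;j,y)=\begin{cases}\displaystyle\sum_{l=-n_{ij}}^{-1}\gamma_{ij}(l)^{-1}\varphi^i_{n_i+l}(x)\varphi^j_{n_j+l}(y),& i\ge j,\\[3mm]
\displaystyle-\sum_{l\ge0}\gamma_{ij}(l)\,\varphi^i_{n_i+l}(x)\varphi^j_{n_j+l}(y),& i<j,\end{cases}\tag{1}$$
*with convergence in $L^2_{\rm loc}(I^2)$.*

In particular, **a set of leading sites is determinantal if and only if it is space-like or time-like.** For example, any three corners of a rectangle in the $(n,t)$-plane are determinantal, but the four together are not.

The decreasing valleys are the case of [FF], and the increasing ones follow from it by the time inversion $B(t)\mapsto tB(1/t)$. The substance of Theorem 1 is the non-nested valleys and the necessity.

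The next theorem covers every family. Take any $m$ sites, with repetitions allowed, and set $c_{ij}=t_i\wedge t_j$. For an index $a$ let $J_a=\{i:a\in A_i\}$. For nonempty $J\subseteq\{1,\dots,m\}$ let $d_J=\#\{a:J_a=J\}$. We use two independent random objects.

* Let $v_i$ be independent uniform unit vectors in $\mathbb C^{A_i}$, extended by zero. Define $m\times m$ matrices
$$G^J_{kl}=\sum_{a:J_a=J}\overline{v_k(a)}v_l(a),\qquad G=\sum_JG^J.$$
Equivalently, $G^J_{kl}=W^J_{kl}/\sqrt{W_{kk}W_{ll}}$. Here the $W^J$ are independent complex Wishart matrices supported on $J\times J$, with $d_J$ degrees of freedom, and $W=\sum_J W^J$.
* Let $Q$ be an $m\times m$ centred Gaussian Hermitian matrix with $\mathbb E Q_{ij}Q_{kl}=c_{ij}\delta_{il}\delta_{jk}$.

Put $Z=\operatorname{diag}(x)+\mathrm iQ$. Let $Z_J$ be its principal submatrix on $J$, and extend $Z_J^{-1}$ by zero. Define
$$\mathcal D(x,w)=\prod_J(\det Z_J)^{d_J}\cdot\det\Big[\delta_{ij}\delta_{kl}-c_{ik}w_k\sum_J(Z_J^{-1})_{ij}G^J_{kl}\Big]_{(i,k),(j,l)} .$$
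The last determinant has size $m^2$. The proof shows that $\mathcal D$ is a polynomial in $x,w,Q$.

**Theorem 2 (all correlation functions).** *In the Hermitian model, for arbitrary sites,*
$$\mathbb E\prod_{i=1}^m\operatorname{Tr}\delta(x_i-H_i)=\int_{(\mathrm i\mathbb R)^m}\mathbb E\Big[e^{\frac12\sum_{k,l}c_{kl}|G_{kl}|^2w_kw_l}\,\partial_{x_1}\!\cdots\partial_{x_m}\mathcal D(x,w)\Big]\prod_{i=1}^m\frac{w_i^{n_i-1}e^{-x_iw_i}\,dw_i}{2\pi\mathrm i\,(n_i-1)!}\tag{2}$$
*as distributions in $x$. If the times are distinct, the integral converges absolutely.*

Where the triples $(x_i,A_i,t_i)$ are distinct, the left side is the $m$-point correlation measure. The number of integrations in (2) is bounded in terms of $m$ alone, and the matrix sizes enter only as parameters.

We turn to the particle system of [BF]. It consists of integers $x^m_k(t)$, $1\le k\le m$, with $x^{m+1}_k<x^m_k\le x^{m+1}_{k+1}$ and $x^m_k(0)=k-m-1$. Each particle tries to jump one step right at rate one. The jump is suppressed if $x^m_k=x^{m-1}_k-1$. Otherwise the maximal string $x^m_k=x^{m+1}_{k+1}=\cdots$ jumps. Warren's process is the limit in law of $(x^m_k(Tt)-Tt)/\sqrt T$ as $T\to\infty$ [GS, Theorem 1]. In both systems, the configuration at $(n,t)$ is level $n$ at time $t$.

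**Theorem 3 (particle systems).** *For a finite set $\Sigma\subset\mathbb N\times(0,\infty)$, the following are equivalent.*

1. *$\Sigma$ is space-like.*
2. *The Borodin–Ferrari system is determinantal on $\Sigma$.*
3. *Warren's process is determinantal on $\Sigma$.*
4. *Warren's process and the Hermitian minor process have the same law on $\Sigma$.*

Ferrari and Frings ask where the connection between random matrices and particle systems ends. For the processes they compare, Theorem 3 gives the exact answer.

The negative results rest on a structure theory for determinantal kernels, whose main consequence is the following.

**Theorem 4 (converse to Eynard–Mehta).** *For $1\le i\le r$, let $X_i$ be a random $n_i$-point subset of an interval $E_i$, with $n_i\ge1$ and an almost everywhere positive density. Assume that for all $i\ne j$:*

*(a) a function of $X_i$ that almost surely equals a function of $X_j$ is almost surely constant;*

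*(b) conditional expectation $L^2(X_i)\to L^2(X_j)$ has infinite rank.*

*If the family is determinantal, then in some order it is a Markov chain.*

## 2. The converse to Eynard–Mehta

### 2.1 An algebraic lemma

Write $K_X$ for the principal submatrix of $K$ on a finite set $X$. If it is invertible, put
$$K^X(y,y')=K(y,y')-K(y,X)K_X^{-1}K(X,y').$$
Then $\det K_{X\cup Y}=\det K_X\det K^X_Y$ for $Y$ disjoint from $X$. The shortest-path argument below is of a kind familiar from the study of principal minors; compare [L].

**Lemma 5.** *Let $K$ be a complex matrix indexed by $E_0\sqcup E'$, with $E_0$ infinite, and let $n\ge1$. Suppose that $\det K_X\neq0$ for every $n$-subset $X\subset E_0$, and that $\det K_Y=0$ for every finite $Y$ with $|Y\cap E_0|>n$.*

1. *On $E_0$ we have $K(u,v)=\sum_{a=1}^n\psi_a(u)\phi_a(v)$ for some functions $\psi_a,\phi_a$. Let $\Psi$ and $\Phi$ be their respective spans.*
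2. *There is a partition $E'=R\sqcup C$ with the following properties. If $y\in R$, then $K(y,\cdot)|_{E_0}\in\Phi$. If $y'\in C$, then $K(\cdot,y')|_{E_0}\in\Psi$. Finally, $K^X(y,y')=0$ for all $y\in R$, $y'\in C$ and $n$-subsets $X\subset E_0$.*

*Proof.* (1) Fix $X$. For $u\in E_0\setminus X$ we have $K^X(u,u)=0$. For distinct $u,v\in E_0\setminus X$, the matrix $B=K_{X\cup\{u,v\}}$ is singular.

Suppose $B$ has rank $n+1$. Its adjugate is then $ab^T$, where $a$ and $b$ are nonzero right and left null vectors. The adjugate has zero diagonal, so $a$ and $b$ have disjoint supports. One support has size at most $\lfloor(n+2)/2\rfloor\le n$. This makes some principal $n\times n$ submatrix singular, a contradiction. So $B$ has rank $n$ and $K^X(u,v)=0$, which proves (1).

(2) Since every $\det K_X$ is nonzero, $\Psi$ and $\Phi$ each admit unique interpolation at any $n$ points. The function $K^X(\cdot,y)$ on $E_0$ is $K(\cdot,y)$ minus its $\Psi$-interpolant on $X$. The same holds for rows and $\Phi$. Put
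$$R_0=\{y\in E':K(\cdot,y)|_{E_0}\notin\Psi\},\qquad C_0=\{y\in E':K(y,\cdot)|_{E_0}\notin\Phi\}.$$
We claim that
$$y\in R_0,\ y'\in C_0\quad\Longrightarrow\quad K^X(u,y)K^X(y',u)\ne0\ \text{ for some $X$ and some }u\in E_0\setminus X.\tag{3}$$

Fix an $n$-set $X_0$ and let $f=K^{X_0}(\cdot,y)$ and $g=K^{X_0}(y',\cdot)$. Both vanish on $X_0$, and neither vanishes identically. If $f(u)g(u)\ne0$ for some $u$, we are done. Otherwise choose $u,v$ with $f(u)\ne0$ and $g(v)\neq0$. Then $f(v)=g(u)=0$. Let $U$ consist of $u$, $v$ and $n-1$ points of $X_0$. Each of $f,g$ has exactly $n$ zeros in $U$, so $f|_U\notin\Psi|_U$ and $g|_U\notin\Phi|_U$. This gives (3) with $X=U\setminus\{u\}$.

Since $0=\det K^X_{\{u,y\}}=-K^X(u,y)K^X(y,u)$, (3) shows that $R_0\cap C_0=\emptyset$.

If $y\notin C_0$ and $y'\notin R_0$, write $K(y,\cdot)=\sum\alpha_a\phi_a$ and $K(\cdot,y')=\sum\beta_a\psi_a$ on $E_0$. Then $K^X(y,y')=K(y,y')-\sum\alpha_a\beta_a$, which does not depend on $X$. For such a pair, draw an arrow $y\to y'$ when this number is nonzero.

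There is no directed path from $R_0$ to $C_0$. Otherwise take a shortest one, $y_1\to\dots\to y_k$, and choose $X,u$ as in (3) for $y_1,y_k$. Consider the matrix $K^X$ on $\{u,y_1,\dots,y_k\}$. The only nonzero entry of row $u$ is in column $y_1$, and the only nonzero entry of column $u$ is in row $y_k$. By minimality, $K^X(y_a,y_b)=0$ for $b>a+1$. The determinant is therefore
$$\pm K^X(u,y_1)K^X(y_1,y_2)\cdots K^X(y_k,u)\ne0,$$
contrary to the hypothesis.

Let $R$ consist of $R_0$ and all points reachable from it, and let $C=E'\setminus R$. Then $R$ avoids $C_0$, $C$ avoids $R_0$, and no arrow goes from $R$ to $C$. ∎

### 2.2 Removing null sets

Let $X_1,\dots,X_r$ be a determinantal family on intervals, with fixed cardinalities, almost everywhere positive marginal densities, and kernel $K$. In each $E_i$ independently choose an infinite i.i.d. sample $\Xi_i$ from a positive density. Put $\Xi=\bigsqcup\Xi_i$.

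By an *expression* we mean a polynomial with integer coefficients in the values $K(z_a,z_b)$, where each variable $z_a$ ranges over a prescribed $E_i$. There are countably many expressions. Hence almost surely:

**(G)** An expression vanishes at all tuples of distinct points of $\Xi$ if and only if it vanishes almost everywhere. An expression that is almost everywhere nonzero is nonzero at all such tuples.

Indeed, the sample avoids any given null set, and infinitely many independent tuples hit any given set of positive measure. In particular, Lemma 5 applies on $\Xi$ with $E_0=\Xi_j$.

We will use the following consequence twice. Here $\mathcal F$ denotes the space of all functions.

**(R)** Let $k(y;\alpha,\beta)$ be an expression in a point $y$ and tuples $\alpha,\beta$, possibly with further variables held fixed. Suppose that on $\Xi$
$$k(y;\cdot,\cdot)\in V\otimes\mathcal F+\mathcal F\otimes V',$$
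where $V,V'$ do not depend on $y$ and $\dim V+\dim V'<D$. Then
$$\det\Big[\int h(y)k(y;\alpha_a,\beta_b)\,dy\Big]_{a,b\le D}=0\quad\text{almost everywhere},$$
for every $h$ for which the integrals converge absolutely almost everywhere.

To prove this, let $B(y)=[k(y;\alpha_a,\beta_b)]_{a,b}$. On $\Xi$, every linear combination of the $B(y)$ has rank less than $D$. So the coefficient of $s_1\cdots s_D$ in $\det\sum_es_eB(y_e)$ vanishes there. By (G) it vanishes almost everywhere. Integrating it against $\prod_e h(y_e)$ gives $D!\det\int hB=0$.

### 2.3 Proof of Theorem 4

Let $K_{ij}$ be the restriction of $K$ to $\Xi_i\times\Xi_j$.

**Proposition 6.** *Assume (a) for all pairs. For almost every sample and each $j$, the block $K_{jj}$ has finite rank, and the other labels split into sets $R_j$ and $C_j$ such that:*

1. *$K_{ij}$ has finite rank for $i\in R_j$, and $K_{jk}$ has finite rank for $k\in C_j$;*
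2. *$(X_i)_{i\in R_j}$ and $(X_k)_{k\in C_j}$ are conditionally independent given $X_j$.*

*Moreover, if a pair $i,j$ satisfies (b), then $K_{ij}$ and $K_{ji}$ do not both have finite rank.*

*Proof.* Apply Lemma 5 with $E_0=\Xi_j$. We first show that each $\Xi_i$, $i\neq j$, lies entirely in $R$ or entirely in $C$.

Given $X_j=X$, the other levels are determinantal with kernel $K^X$. For $y,y'\in E_i$, write $y\sim y'$ if $K^X(y,y')K^X(y',y)\ne0$ for a set of $X$ of positive measure. Call a measurable $B\subseteq E_i$ *isolated* if $y\not\sim y'$ for almost every $(y,y')\in B\times B^c$.

If $B$ is isolated, the counts $|X_i\cap B|$ and $|X_i\cap B^c|$ are conditionally uncorrelated given $X_j$. Their sum is $n_i$, so both have conditional variance zero. By (a) they are constant. Positivity of the density then forces $B$ to be null or conull.

Consider the points whose set of neighbours is null. Every measurable set of such points is isolated, so these points form a null set. For any other $y$, let $B_y$ be the set of $y'$ such that either $y\sim y'$ or, for some $k$, the chains $y\sim z_1\sim\dots\sim z_k\sim y'$ have positive measure. By Fubini's theorem $B_y$ is isolated. It is not null, so it is conull.

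Thus, almost surely, any two points of $\Xi_i$ are joined by a chain in $\Xi_i$ in which each step $(y,y')$ satisfies $K^X(y,y')K^X(y',y)\ne0$ for some $X\subset\Xi_j$. No such step joins $R$ to $C$. This defines $R_j$ and $C_j$, and proves (1).

The matrix $K^X$ is block triangular on $R\sqcup C$. So for finite $Y\subset R$ and $Y'\subset C$,
$$\det K_{X\cup Y\cup Y'}\det K_X=\det K_{X\cup Y}\det K_{X\cup Y'}.$$
By (G) this holds almost everywhere. Taking $Y,Y'$ to be full configurations gives (2).

Finally, suppose $K_{ij}$ and $K_{ji}$ both have finite rank. Expanding the determinant shows that, on $\Xi$, the joint density $\det K_{X\cup Y}$ of $(X_i,X_j)$ is a finite sum of products $a(X)b(Y)$. By (G), for some $D$, all $D\times D$ minors of this density vanish almost everywhere. By Andréief's identity the bilinear form $\mathbb E f(X_i)g(X_j)$ has rank less than $D$, so (b) fails. ∎

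Now assume (a) and (b) for all pairs. For $i\ne j$, exactly one of $K_{ij},K_{ji}$ has finite rank. Write $i\prec j$ if $K_{ij}$ does. Then $R_j=\{i:i\prec j\}$ and $C_j=\{k:j\prec k\}$.

Suppose $i\prec j\prec k\prec i$. Proposition 6(2), applied at $j$ and at $k$, gives
$$\mathbb E[f(X_i)\mid X_j]=\mathbb E[f(X_i)\mid X_j,X_k]=\mathbb E[f(X_i)\mid X_k].$$
By (a) this is constant for every $f$, contradicting (b). Hence $\prec$ is a total order, and Proposition 6(2) is the Markov property in that order. ∎

## 3. Valleys are determinantal

### 3.1 Two sites

Let $\Delta(x)=\prod_{a<b}(x_a-x_b)$. We use three classical facts about an $n\times n$ minor; see [B], [KO] and [FF].

* Its spectrum has density proportional to $\Delta(x)^2$ times the product of the weights.
* Given its spectrum $x$, the spectrum $y$ of an $(n-1)\times(n-1)$ principal submatrix has density $(n-1)!\,\Delta(y)/\Delta(x)$ on $x_1\ge y_1\ge x_2\ge\dots\ge x_n$.
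* Given the whole past up to time $s$, with spectrum $x$ at time $s$, its spectrum at time $t>s$ has density $\frac{\Delta(y)}{\Delta(x)}\det[g_{t-s}(x_a,y_b)]$. Here $g$ is the transition density of Brownian motion (Hermitian), or of the squared norm of Brownian motion in $\mathbb C^{p-n+1}$ (Wishart).

The polynomials $P_k^{n,t}$ are space-time harmonic for $g$, and $(P_k^{n,t})'=kP_{k-1}^{n-1,t}$. Up to a factor independent of $k$, their squared norms are $t^kk!$ (Hermitian) and $t^{2k}k!(k+p-n)!$ (Wishart).

For a partition $\kappa$ put $(n)_\kappa=\prod_{(a,b)\in\kappa}(n+b-a)$. This is zero if the length $\ell(\kappa)$ exceeds $n$. Otherwise it equals $\prod_{a\le n}(\kappa_a+n-a)!/(n-a)!$. For $\ell(\kappa)\le n$ let
$$S^{n,t}_\kappa(x)=\det[P^{n,t}_{\kappa_a+n-a}(x_b)]/\Delta(x).$$
These are the multivariate Hermite and Laguerre polynomials [BaF]. By Andréief's identity and completeness of the $P_k^{n,t}$, they form an orthogonal basis of $L^2$ of the spectrum. Their squared norms are $t^{|\kappa|}(n)_\kappa$ and $t^{2|\kappa|}(n)_\kappa(p)_\kappa$ respectively. Let $\chi_\kappa$ denote the normalized basis.

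**Lemma 7.** *For any two sites, $\mathbb E\,\chi_\kappa(X_i)\chi_\mu(X_j)=\delta_{\kappa\mu}\lambda_{ij}(\kappa)$, where*
$$\lambda_{ij}(\kappa)=\theta_{ij}^{|\kappa|}\frac{(n_{ij})_\kappa}{\sqrt{(n_i)_\kappa(n_j)_\kappa}}.$$

*Proof.* By the third fact and Andréief's identity, $S^{n,t}_\kappa$ evaluated on the spectrum is a martingale in $t$. This gives the factor $\theta_{ij}^{|\kappa|}$ and reduces the claim to equal times.

Integrating the determinant over the interlacing intervals gives
$$\mathbb E[S_\kappa^{n-1,t}(y)\mid x]=\prod_{a<n}\frac{n-a}{\kappa_a+n-a}\,S^{n,t}_\kappa(x)=\frac{(n-1)_\kappa}{(n)_\kappa}S_\kappa^{n,t}(x).$$
Iterate, normalize and take adjoints. For $C\subseteq A$ we get
$$\mathbb E[\chi_\kappa(X_A)\mid X_C]=\sqrt{(|C|)_\kappa/(|A|)_\kappa}\ \chi_\kappa(X_C),$$
with value zero if $\ell(\kappa)>|C|$.

By unitary invariance, the same formula holds if we condition on the matrix $H_C$ (Hermitian), or on the columns of $M$ indexed by $C$ (Wishart). For $C=A_i\cap A_j$, the two spectra are independent given these data. Multiplying the two conditional expectations proves the lemma. If $C$ is empty, the spectra are independent and the claim is immediate. ∎

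### 3.2 The Markov property

Consider a valley and an index $j\le q$. Let $\mathcal G$ be generated by $H_j$ (Hermitian), or by the columns of $M(t_j)$ indexed by $A_j$ (Wishart).

The past $(X_i)_{i<j}$ uses the driving Brownian motions belonging to $A_1$, at times at most $t_j$. The future $(X_k)_{k>j}$ uses those belonging to $A_j$ or to $A_r$, at times at least $t_j$. Since $A_1\cap A_r\subseteq A_j$, every motion used by both belongs to $A_j$. Past and future are therefore independent given $\mathcal G$.

Let the unitary group of $\mathbb C^{A_j}$ act on the whole process, together with $U(p)$ in the Wishart model. This preserves the law. It also preserves $X_1,\dots,X_j$, because $A_j\subseteq A_i$ for $i\le j$. The orbits of the data generating $\mathcal G$ are labelled by $X_j$. So the conditional law of the past given $\mathcal G$ depends only on $X_j$, and past and future are independent given $X_j$.

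For $j>q$, exchange past and future. This proves (3)⇒(2) in Theorem 1.

### 3.3 The kernel

We adapt the Eynard–Mehta computation [EM, BR] for diagonal transition operators, as in [BO].

For distinct sites, $\gamma_{ij}(l)=O(l^{-1/2})$ as $l\to\infty$. Also $\varphi^i_k=O(k^{-1/4})$ uniformly on compact subsets of $I$ [Sz, §8.22]. By orthogonality in $y$, the series in (1) converges in $L^2(B\times I)$ for compact $B\subset I$.

For $i<j<k$ in a valley, the multisets $\{n_{ik},n_j\}$ and $\{n_{ij},n_{jk}\}$ coincide. Hence
$$n_{ik}=n_{ij}\wedge n_{jk},\qquad\gamma_{ik}(l)=\gamma_{ij}(l)\gamma_{jk}(l)\quad(l\ge-n_{ik}).\tag{4}$$

Let $N=\max n_i$. Work in $\ell^2\{l\ge-N\}$ with basis $e_l$, and let $P$ be the projection onto $l<0$. Fix bounded functions $f_i$ with compact support in $I$. Let $F_i$ be the operator with matrix $\int f_i\varphi^i_{n_i+l}\varphi^i_{n_i+l'}$, where $\varphi^i_k=0$ for $k<0$. Put $\Omega_\kappa=\bigwedge_{a=1}^Ne_{\kappa_a-a}$. For $\ell(\kappa),\ell(\mu)\le n_i$, Andréief's identity gives
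$$\mathbb E\Big[\chi_\kappa(X_i)\chi_\mu(X_i)\prod_{x\in X_i}(1+f_i(x))\Big]=\big\langle\Omega_\kappa,\wedge^N(1+F_i)\Omega_\mu\big\rangle .$$

For $L\ge1$, let $D_i$ be diagonal, with entries $\gamma_{i,i+1}(l)$ for $l\ge-n_{i,i+1}$ and $L$ for smaller $l$. Then $\wedge^ND_i/\det(PD_iP)$ is diagonal in the basis $\Omega_\kappa$. If $\ell(\kappa)\le n_{i,i+1}$, its eigenvalue is $\lambda_{i,i+1}(\kappa)$. Otherwise the numerator has fewer factors $L$ than the denominator, so the eigenvalue is $O(1/L)$, uniformly in $\kappa$. The Markov property and Lemma 7 now give
$$\mathbb E\prod_i\prod_{x\in X_i}(1+f_i(x))=\lim_{L\to\infty}\frac{\det\big(P(1+F_1)D_1(1+F_2)\cdots D_{r-1}(1+F_r)P\big)}{\det(PD_1\cdots D_{r-1}P)},\tag{5}$$
with determinants taken on the range of $P$.

Write $D_{[i,j)}=D_i\cdots D_{j-1}$, and define block operators
$$F=\bigoplus_i F_i,\quad T_{ij}=1_{i<j}D_{[i,j)},\quad U_i=D_{[i,r)}P,\quad V_j=(PD_{[1,r)}P)^{-1}PD_{[1,j)} .$$
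Expanding the product shows that the ratio in (5) is $\det(1+VF(1-TF)^{-1}U)$. With $\mathcal K=UV-T$, its logarithm for small $f$ is
$$\sum_{m\ge1}\frac{(-1)^{m-1}}m\operatorname{Tr}\big[(\mathcal KF)^m-(-TF)^m\big].\tag{6}$$
Each bracket has finite rank. Moreover,
$$\mathcal K_{ij}=PD_{[j,i)}^{-1}\quad(i\ge j),\qquad \mathcal K_{ij}=-(1-P)D_{[i,j)}\quad(i<j).$$

Let $K_L(i,x;j,y)=\sum_l(\mathcal K_{ij})_{ll}\,\varphi^i_{n_i+l}(x)\varphi^j_{n_j+l}(y)$. Cyclic integrals involving only $T$ vanish, since $T$ is strictly triangular. So the $m$th trace in (6) equals
$$\int K_L(z_1,z_2)\cdots K_L(z_m,z_1)\prod_af(z_a)\,dz .$$
Thus (6) is, as a power series in $f$, the logarithm of the Fredholm series of $K_L$.

By (4), $K_L$ differs from (1) by finitely many terms with coefficients $O(1/L)$. Letting $L\to\infty$ in each coefficient proves that (1) is a correlation kernel. This gives (3)⇒(1).

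## 4. Only valleys are determinantal

By Lemma 7, if $X_i$ and $X_k$ are independent given $X_j$, then
$$\lambda_{ik}(\kappa)=\lambda_{ij}(\kappa)\lambda_{jk}(\kappa)\quad\text{for every one-row partition }\kappa=(m).\tag{7}$$
For $m\ge1$, $\lambda_{ij}((m))$ is nonzero exactly when $n_{ij}>0$.

### 4.1 Markov chains are valleys

Suppose a connected family is a Markov chain in the order $1,\dots,r$. If some $n_{j,j+1}$ were zero, (7) would disconnect the family. So (7) shows that all $n_{ij}$ are positive.

For $i<j<k$, divide (7) for $(m+1)$ by (7) for $(m)$. This gives
$$\theta_{ik}(n_{ik}+m)(n_j+m)=\theta_{ij}\theta_{jk}(n_{ij}+m)(n_{jk}+m)\qquad(m\ge0).$$
Comparing leading coefficients shows that $t_j$ lies between $t_i$ and $t_k$. So the times are monotone, and after a possible reversal they are nondecreasing. Comparing roots gives $\{n_{ik},n_j\}=\{n_{ij},n_{jk}\}$ as multisets. Therefore
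$$A_i\cap A_k\subseteq A_j,\qquad\text{and}\qquad A_j\subseteq A_i\ \text{ or }\ A_j\subseteq A_k.\tag{8}$$

In particular every $A_j$ contains $C=A_1\cap A_r$. Let $q<r$ be the largest index with $A_q\subseteq A_1$. By (8) for $(1,j,q)$, we have $A_j\subseteq A_1$ for all $j\le q$.

If $i<j\le q$, then (8) for $(i,j,r)$ gives $A_j\subseteq A_i$ or $A_j=C$. In both cases $A_j\subseteq A_i$. If $q<j<k$, then (8) for $(1,j,k)$ gives $A_j\subseteq A_k$. So the sequence is a valley, which proves (2)⇒(3).

### 4.2 Determinantal families are Markov chains

For distinct sites and $\kappa\ne\emptyset$ we have $0\le\lambda_{ij}(\kappa)<1$. Conditional expectation therefore strictly decreases the norm of every nonconstant function, which gives hypothesis (a). Hypothesis (b) holds whenever $n_{ij}>0$. If all index sets intersect pairwise, Theorem 4 gives (1)⇒(2).

Otherwise a connected family contains three sites with
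$$n_{12}>0,\qquad n_{23}>0,\qquad n_{13}=0.$$
It remains to show that such a triple is not determinantal. Suppose that it is.

By (7), no two of the three spectra are independent given the third. So in Proposition 6, for each $j$, the other two labels lie on the same side. Transposing $K$ if necessary, assume $1,3\in R_2$. Then $K_{12}$ and $K_{32}$ have finite rank, so $K_{21}$ and $K_{23}$ do not. It follows that $2,3\in C_1$ and $1,2\in C_3$. Hence every block other than $K_{21}$ and $K_{23}$ has finite rank.

Expand $\det K_{X\cup\{y\}\cup X'}$, where $X$ and $X'$ are full configurations at sites 1 and 3, and $y$ is one point at site 2. Each term contains exactly one entry from row $y$, so it avoids $K_{21}$ or avoids $K_{23}$. In the first case it lies, as a function of $X$, in a fixed finite-dimensional space. In the second case the same holds for $X'$. By (R) and Andréief's identity, the forms
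$$(f,g)\longmapsto\mathbb E\big[f(X_1)g(X_3)\operatorname{Tr}H_2^m\big]\tag{9}$$
have rank bounded independently of $m$.

Take $f=e^{u\operatorname{Tr}H_1}$ and $g=e^{v\operatorname{Tr}H_3}$ with $u,v<0$, each normalized to have mean one.

*Hermitian model.* Let $\pi_1,\pi_3$ be the coordinate projections onto $A_1\cap A_2$ and $A_3\cap A_2$. By a Gaussian shift, (9) equals
$$\mathbb E\operatorname{Tr}(H_2+\alpha\pi_1+\beta\pi_3)^m,\qquad \alpha=u(t_1\wedge t_2),\quad\beta=v(t_3\wedge t_2).$$
Since $\pi_1\pi_3=0$, the coefficient of $\alpha^a\beta^b$ with $a,b\ge1$ vanishes when $a+b>m-2$. It is positive when $a+b=m-2$, because all Wick contributions are nonnegative and $\mathbb E\operatorname{Tr}(\pi_1H_2\pi_3H_2)>0$. So the coefficient matrix has rank at least $m-3$.

*Wishart model.* The tilt keeps the entries of $M(t_2)$ independent centred complex Gaussians. In the columns of $A_1$ it changes their variance to $\alpha=t_2+u(t_1\wedge t_2)^2/(1-ut_1)$. In the columns of $A_3$ it gives the analogous variance $\beta$. So (9) equals
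$$\mathbb E\operatorname{Tr}(\alpha W_1+\beta W_3+W_0)^m,$$
where the $W$'s are independent $p\times p$ Wishart matrices and only $W_0$ may be zero. This polynomial has degree $m$, and by Wick's formula every $\alpha^a\beta^{m-a}$ has a positive coefficient. So the coefficient matrix has rank $m+1$.

In both cases $\alpha$ and $\beta$ range over intervals, so the rank of (9) is unbounded in $m$. This contradiction completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

We treat a determinant and its reciprocal separately, in the spirit of Fyodorov [Fy], and use a multi-matrix version of the duality for characteristic polynomials [BH].

**Step 1: linearizing the trace.** Let $B$ be an $n\times n$ Hermitian matrix with simple spectrum, and let $\Pi(x)=\det(x-B)$. For a Schwartz function $f$, the trace $\operatorname{Tr}f(B)$ is the divided difference of $f\Pi'$ at the eigenvalues. If $v$ is a uniform unit vector, the squared moduli of its coordinates are uniform on the simplex. The Hermite–Genocchi formula and Fourier inversion therefore give
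$$\operatorname{Tr}f(B)=\frac{\mathbb E_v(f\Pi')^{(n-1)}(v^*Bv)}{(n-1)!}=\int_{\mathrm i\mathbb R}\frac{w^{n-1}dw}{2\pi\mathrm i\,(n-1)!}\,\mathbb E_ve^{wv^*Bv}\int e^{-wx}f(x)\Pi'(x)\,dx .$$
Apply this to each $H_i$, multiply, and take expectations. Fubini's theorem applies because the inner integral decays rapidly in $w$ and is polynomial in $B$. It remains to compute, for fixed $v_1,\dots,v_m$,
$$\mathbb E_H\Big[e^{\sum_kw_kv_k^*H_kv_k}\prod_i\det(x_i-H_i)\Big].\tag{10}$$

**Step 2: Gaussian shift.** The expectation (10) equals
$$e^{\frac12\sum_{k,l} c_{kl}|G_{kl}|^2w_kw_l}\ \mathbb E\prod_i\det(B_i-H_i),\qquad B_i=x_i-\sum_kc_{ik}w_k(v_kv_k^*)_{A_i}.$$

**Step 3: duality.** Index $\mathbf B=\bigoplus B_i$ by pairs $ia$ with $a\in A_i$, and let $\mathbf Q_{ia,jb}=Q_{ij}\delta_{ab}$. We claim that
$$\mathbb E\prod_i\det(B_i-H_i)=\mathbb E\det(\mathbf B+\mathrm i\mathbf Q).$$
The two sides are $e^{\mathcal L/2}\det$ and $e^{\mathcal L'/2}\det$, evaluated at $\mathbf B$, where
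$$\mathcal L=\sum_{i,j}c_{ij}\sum_{a,b\in A_i\cap A_j}\partial_{ia,ib}\,\partial_{jb,ja},\qquad 
\mathcal L'=-\sum_{i,j}c_{ij}\sum_{a,b\in A_i\cap A_j}\partial_{ia,ja}\,\partial_{jb,ib}.$$
The derivatives are taken with respect to matrix entries. Antisymmetry in the columns gives $\mathcal L\det=\mathcal L'\det$. The two operators commute, so the claim follows.

**Step 4: reducing the size.** After reordering the indices,
$$\mathbf B+\mathrm i\mathbf Q=\bigoplus_aZ_{J_a}-\mathbf V\operatorname{diag}(c_{ik}w_k)\mathbf V^*,\qquad \mathbf V_{ja,(i,k)}=\delta_{ij}v_k(a).$$
The matrix $\mathbf V^*(\bigoplus_aZ_{J_a})^{-1}\mathbf V$ has entries $\sum_J(Z_J^{-1})_{ij}G^J_{kl}$. The matrix determinant lemma gives $\det(\mathbf B+\mathrm i\mathbf Q)=\mathcal D(x,w)$. Differentiating once in each $x_i$ and inserting the result in Step 1 proves (2).

If the times are distinct, then $(c_{kl})\ge\varepsilon\,\mathrm{Id}$ for some $\varepsilon>0$. The matrix $(|G_{kl}|^2)$ is positive semidefinite with unit diagonal. By Schur's product theorem, $(c_{kl}|G_{kl}|^2)\ge\varepsilon\,\mathrm{Id}$. This gives absolute convergence. ∎

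## 6. Proof of Theorem 3

The implications from (1) to (2), (3) and (4) are the known results recalled in §1.2.

A set that is not space-like contains points $(n,s)$ and $(N,t)$ with $n<N$ and $s<t$. We show that neither particle system is determinantal on this pair. The Hermitian minors are determinantal on it by Theorem 1, so this also rules out (4).

Let $X$ and $Y$ be the configurations at $(n,s)$ and $(N,t)$, each in increasing order. Put $q=s/t$, $d=N-n$, and
$$\Gamma(y)=\mathbb E[X_1+\dots+X_n\mid Y=y].$$

### 6.1 Conditioning on a large configuration

**Lemma 8.** *Fix $1<\eta_1<\dots<\eta_N<1/q$. In either system, if $y=L\eta+O(1)$ and $L\to\infty$, then*
$$\Gamma(y)/L\to q(\eta_{d+1}+\dots+\eta_N).$$
*For Warren's process, $y$ is taken outside a fixed null set.*

*Proof.* We reverse time, an idea related to the duality in [W].

Start with the first $N$ levels of the discrete system, and add $N$ to all positions. We use two facts from [BF, §§1–2].

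* Level $N$ is the Doob transform, by $|\Delta|$, of independent Poisson processes killed on collision. Its law at time $u$ is $c_Nu^{-\binom N2}\Delta(z)^2\prod_k e^{-u}u^{z_k}/z_k!$.
* At a fixed time, given level $N$, the lower levels are uniform over interlacing arrays.

Condition on $Y=y$, where
$$0\le q(y_N-t)\le y_1-t,\qquad y_{k+1}-y_k\ge\sqrt{y_N}\quad(k<N).\tag{11}$$
We claim that, with $C$ depending only on $N$ and $q$,
$$\mathbb E\big[\,|X_k-qy_{k+d}|\ \big|\ Y=y\big]\le C\sqrt{y_N}.\tag{12}$$

*The top level.* Let $\delta=\max_k\sup_{u\in[s,t]}|x^N_k(u)-uy_k/t|$. Compare level $N$ on $[s,t]$ with independent Poisson bridges from $0$ at time $0$ to $y_k$ at time $t$. By the first fact and (11), the relative density is
$$q^{-\binom N2}\frac{\Delta(x^N(s))}{\Delta(y)}1_{\text{no collision}}\le q^{-\binom N2}\big(1+2\delta/\sqrt{y_N}\big)^{\binom N2}.$$
The $k$th bridge counts $y_k$ independent uniform points of $[0,t]$. By the Dvoretzky–Kiefer–Wolfowitz inequality, each moment of $\delta/\sqrt{y_N}$ is uniformly bounded under the bridge law. Hence $\mathbb E[\delta\mid Y=y]\le C\sqrt{y_N}$.

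*The lower levels.* For $m<N$, call a jump of $x^m_k$ *free* if $x^{m+1}_{k+1}$ does not jump with it. Given the state after a free jump of $x^m_k$, there is at most one possible previous state. Indeed, by interlacing, the particles that moved must be the maximal string $x^m_k=x^{m-1}_{k-1}=\cdots$ in the new state.

Such a jump leaves level $N$ unchanged, so by the second fact the two states have equal probability. In the time-reversed chain, free jumps of $x^m_k$ therefore occur at rate at most one. Given the state at time $t$, they can be coupled as a subset of a rate-one Poisson process. By Doob's inequality there is a random $\omega\ge0$, with $\mathbb E[\omega\mid Y=y]\le C\sqrt t$, such that each particle makes at most $v-u+\omega$ free jumps in every interval $(u,v]\subseteq(s,t]$.

Put $\zeta^m_k=\inf_{u\in[s,t]}(x^m_k(u)-u)$. Follow $x^m_k$ forward from a time $u$ until its first non-free jump, or until time $t$ if there is none. Just before such a jump it has the same position as $x^{m+1}_{k+1}$. At time $t$ it is at least $y_1$. Hence
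$$\zeta^m_k\ge\min\{\zeta^{m+1}_{k+1},\,y_1-t\}-\omega .$$
Also $\zeta^N_k\ge q(y_k-t)-\delta$. Iterating and using (11) gives $\zeta^n_k\ge q(y_{k+d}-t)-\delta-d\omega$. Since $qt=s$,
$$X_k\ge qy_{k+d}-\delta-d\omega .$$
On the other hand, interlacing gives $X_k\le x^N_{k+d}(s)\le qy_{k+d}+\delta$. This proves (12). Condition (11) holds for $y=L\eta+O(1)$ and large $L$, so the discrete case follows.

For Warren's process, apply (12) at times $Ts$ and $Tt$, and rescale. Test against nonnegative continuous functions with compact support in
$$\mathcal O=\{y:\ 0<qy_N<y_1,\ \ y_{k+1}-y_k>\sqrt t\ \text{ for all }k<N\}.$$
Weak convergence and Fatou's lemma give $\mathbb E[\,|X_k-qy_{k+d}|\mid Y=y]\le C\sqrt t$ for almost every $y\in\mathcal O$. This proves the continuous case. ∎

### 6.2 The contradiction

Suppose $(X,Y)$ is determinantal. Apply Lemma 5 with $E_0$ the level of $Y$. In the discrete case apply it on the whole state space, with $E_0=\{0,1,\dots\}$. In the continuous case apply it on the sample $\Xi$.

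Let $x$ be a point at the level of $X$. If $x\in R$, write $K(x,\cdot)=\sum\alpha_a\phi_a$ on $E_0$. For any $N$-point configuration $y$,
$$\det K_{y\cup\{x\}}=\det[\phi_a(y_b)]\cdot\det\begin{pmatrix}[\psi_a(y_b)]_{b,a}&[K(y_b,x)]_b\\ \alpha^T&K(x,x)\end{pmatrix}.$$
If $x\in C$, the transposed formula holds. Each term in the expansion contains at most one factor $K(y_b,x)$ or $K(x,y_b)$.

Fix a set $y^0$ of $N-2$ points, and call the other two points of $y$ $a$ and $b$. As a function of $(a,b)$, the determinant lies in $V\otimes\mathcal F+\mathcal F\otimes V$, where $V=\operatorname{span}\{\psi_i\phi_j\}$ does not depend on $x$.

Integrating the determinant against $x$ gives the density of $Y$ times $\Gamma$. That density has the form $(a-b)^2h(a)h(b)$, with $h>0$ off $y^0$. Put $D=2N^2+1$. By (R), or by direct summation in the discrete case,
$$\det\big[(a_i-b_j)^2\,\Gamma(y^0\cup\{a_i,b_j\})\big]_{i,j\le D}=0\tag{13}$$
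for almost every choice of distinct points.

Choose an open interval $J$ with closure in $(1,1/q)$. Within $(1,1/q)$, choose $d-1$ points below $J$, $n-1$ points above $J$, and distinct points $a_i,b_j\in J$. The first $N-2$ points play the role of $y^0$. Multiply all the points by $L$, adjust them by $O(1)$ so that (13) and Lemma 8 apply, and let $L\to\infty$. We obtain
$$\det\big[(a_i-b_j)^2\,(c+\max(a_i,b_j))\big]_{i,j\le D}=0,$$
where $c$ is the sum of the $n-1$ upper points. By continuity this holds for all $a_i,b_j\in J$.

However, for distinct $b_1,\dots,b_D$, the functions $a\mapsto(a-b_j)^2(c+\max(a,b_j))$ are linearly independent on $J$, because the third derivative of the $j$th one jumps exactly at $b_j$. So the determinant is nonzero for some $a_1,\dots,a_D$. This contradiction proves Theorem 3. ∎
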